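\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{The connectivity of moduli spaces of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

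\begin{document}

\begin{abstract}
We show that the moduli space $\Delta_g$ of tropical curves of genus $g\geq 3$ is $2$-connected.
No better bound holds for all large $g$, even though the reduced rational homology vanishes below degree $2g-1$.
For each prime $p\geq 5$, the group $\pi_3(\Delta_g)$ has $p$-torsion for infinitely many $g$, of a rank that is not bounded by any polynomial in $g$.
Such genera are rare: for each $k\geq 5$, the set of $g$ for which $\Delta_g$ is not $k$-connected has the same order of growth as the primes.
The proofs reduce these questions to the study of $p$-groups acting on graphs with few orbits.
\end{abstract}

\maketitle

A stable tropical curve of genus $g$ with $n$ marked points is a connected metric graph with $n$ labelled loose ends and a nonnegative weight at each vertex, subject to a stability condition.
The curves of total length one are parametrized by a finite complex $\Delta_{g,n}$, written $\Delta_g$ when $n=0$.
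This space is the dual complex of the boundary of the Deligne--Mumford compactification \cite{AbCP}, and it is also the quotient of the curve complex by the mapping class group.
Chan, Galatius and Payne identified its rational homology with the top weight cohomology of $\mathcal{M}_{g,n}$ \cite{CGP1,CGP2}.
One consequence is that
\[
\rH_j(\Delta_g;\Q)=0 \qquad\text{for } j<2g-1 .
\]

The purpose of this paper is to settle the integral counterpart of this statement: does the connectivity of $\Delta_g$ tend to infinity with $g$?
There are several reasons to expect that it does.
The curve complex of a closed surface of genus $g$ is $(2g-3)$-connected \cite{Harer}.
In genus at most two, the connectivity of $\Delta_{g,n}$ grows linearly with $n$ \cite{Vogtmann,CGP2,Chan}.
Allcock, Corey and Payne proved that $\Delta_{g,n}$ is simply connected for $g\geq 1$, that $\Delta_3\simeq S^5$, and that $\Delta_4$ has $3$-torsion in $H_5$ \cite{AlCP}.
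To our knowledge, their simple connectivity theorem is the best that has been proved about the connectivity of $\Delta_g$ for $g\geq 5$.
Our first result improves it by one degree.

\begin{thmx}\label{thm A}
The space $\Delta_{g,n}$ is $2$-connected for all $g\geq 3$ and $n\geq 0$.
\end{thmx}

Our main result is that this cannot be improved, even for large $g$ and at a single prime.
The question above therefore has a negative answer.

\begin{thmx}\label{thm B}
Let $p\geq 5$ be a prime and let $c>0$.
There are infinitely many $g$ for which $\pi_3(\Delta_g)$ contains an elementary abelian $p$-group of rank greater than $g^c$.
\end{thmx}

This is deduced from Theorem~\ref{theorem formula}, which computes the $p$-primary part of $\pi_3(\Delta_g)$ whenever $g=p^k-2p^{k-1}+1$.
The answer is a sum over the groups of order $p^k$ that are generated by two elements of order $p$.
For example, $\pi_3(\Delta_{9376})$ contains $(\Z/5)^4$.
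A simpler source of torsion appears in degree five whenever the genus is prime.

\begin{thmx}\label{thm C}
Let $p\geq 5$ be a prime and let $j\leq p$.
Then $\rH_j(\Delta_p;\Z_{(p)})$ is $\Z/p$ if $j\in\{5,9,13,\dots\}$, and is zero otherwise.
\end{thmx}

All of these classes require $g-1$ to be a short signed sum of powers of one prime.
Most integers are not of this form, and so the expected behavior does hold for almost every genus.

\begin{thmx}\label{thm D}
Fix $k\geq 5$.
The number of $g\leq x$ for which $\Delta_g$ is not $k$-connected lies between two positive constant multiples of $x/\log x$ for large $x$.
The upper bound also holds for the number of $g\leq x$ such that some $\Delta_{g,n}$ is not $k$-connected.
\end{thmx}

We describe stable graphs in the language of the graphical category of Hackney, Robertson and Yau \cite{HRY}.
Its active morphisms blow up the vertices of a graph into connected subgraphs, and a blow-up of a graph is the same thing as an independent blow-up of each of its vertices.
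The space $\Delta_{g,n}$ is a colimit over these morphisms.
In Section~\ref{section trunk} we factor each graph as a blow-up of a canonical smaller one, and this removes from the colimit all graphs that are not simple.
In Section~\ref{section lower bounds} we factor a graph through one orbit of its edges, and this bounds how symmetric it can be.

The graphical category is a generalized Reedy category, and Section~5 of \cite{HRY} shows how such categories behave differently from strict ones when automorphisms do not act freely.
Similarly, all of our torsion comes from automorphisms that do not act freely.
Rationally, a graph with $r$ edges can only contribute to the homology of $\Delta_{g,n}$ in degree $r-1$.
At a prime $p$, it can contribute as soon as the degree exceeds the number of \emph{orbits} of edges under a Sylow $p$-subgroup.
We use the terminology of \cite{HRY}, but not the model structures constructed there.

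\subsection*{Further directions and related work}
The closest earlier work is \cite{AlCP}, where $\Delta_{g,n}$ is studied through a filtration whose layers are finite quotients of spheres.
Graphs with loops or weights are removed in \cite{CGP2} by sprouting edges, and graphs with parallel edges are removed in \cite{AlCP}.
Section~\ref{section trunk} is a version of these arguments, included so that the filtration has exactly the form we need.
The transfer argument in Lemma~\ref{lemma transfer} is the classical one from group cohomology \cite[Chapter~III]{Brown}.
Graphs with an automorphism of large prime order were used by Glover, Mislin and Voon to compute Farrell cohomology of $\operatorname{Out}(F_{p-1})$ \cite{GMV}.
Lemma~\ref{lemma hurwitz} is modelled on the Hurwitz bound, and the count in the proof of Theorem~\ref{thm B} is a standard device from the theory of subgroup growth.

We do not determine the connectivity of each individual $\Delta_g$.
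In particular, it would be interesting to know whether it is $o(g)$ along all genera, and whether $\pi_3(\Delta_g)$ can have $2$- or $3$-torsion.

\section{Stable graphs and the space $\Delta_{g,n}$}\label{section graphs}

This section fixes our conventions.
Homology has integer coefficients unless others are shown, and $M_{(p)}$ denotes $M\otimes\Z_{(p)}$.
We write $Y^+$ for the one-point compactification of a locally compact space $Y$.

\subsection{Graph substitution}

A \emph{graph} $G$ has finite sets $V(G)$ of vertices and $E(G)$ of edges, together with a finite set of \emph{legs}.
An edge consists of two half-edges, and each half-edge and each leg is attached to a vertex.
All graphs are connected.
We write $d(v)$ for the number of half-edges at $v$, and $\val(v)$ for the number of half-edges and legs at $v$.

\begin{definition}[Stable graphs \cite{GK}]
A \emph{stable graph} is a graph with a weight function $w\colon V(G)\to\mathbb{N}$ such that $2w(v)+\val(v)\geq 3$ for every $v$.
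Its \emph{genus} is the number $g$ determined by
\begin{equation}\label{eq genus}
g-1=|E(G)|-|V(G)|+\sum_v w(v)=\sum_v\Bigl(w(v)-1+\frac{d(v)}{2}\Bigr).
\end{equation}
It has \emph{type} $(g,n)$ if it has genus $g$ and its legs are labelled $1,\dots,n$.
Isomorphisms preserve weights and labels.
A stable graph is \emph{simple} if all weights are zero, there are no loops, and no two edges have the same ends.
\end{definition}

A stable graph of type $(g,n)$ has at most $3g-3+n$ edges.
There are two of type $(1,1)$: a vertex of weight one, and a vertex of weight zero with a loop.

\begin{construction}[Active maps]\label{construction active}
Let $G$ be a stable graph.
For each vertex $v$, let $H_v$ be a stable graph of genus $w(v)$ whose legs are identified with the half-edges and legs at $v$.
Substituting $H_v$ for $v$ gives a stable graph $G\{H_v\}$ of the same type as $G$, whose edges are those of $G$ together with those of all the $H_v$.
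An \emph{active map} $G\to G'$ is a presentation of $G'$ as such a substitution, taken up to isomorphisms of the $H_v$ that fix their legs.

Conversely, let $S\subseteq E(G)$.
Cutting $G$ along $S$ leaves a collection of stable graphs $H_v$.
Collapsing each of them to a vertex, weighted by its genus, gives a stable graph $G_S$ with edge set $S$, and
\[
G=G_S\{H_v\}.
\]
Up to isomorphism, every active map into $G$ has this form.
If a group $Q$ of automorphisms of $G$ preserves $S$, then $Q$ acts on $G_S$, and the stabilizer $Q_v$ of a vertex $v$ acts on $H_v$, possibly permuting its legs.
\end{construction}

These are the active maps of the stable graphical category of \cite[\S4.2]{HRY}.
They are opposite to the edge contractions of \cite{GK,CGP1}.

\subsection{The moduli space}

For a stable graph $G$, let $\sigma(G)$ be the simplex of functions $\ell\colon E(G)\to[0,\infty)$ with sum one, and let $\sigma^\circ(G)$ be the subset of positive functions.
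An active map $G\to G'$ induces a map $\sigma(G)\to\sigma(G')$ by extension by zero.

\begin{definition}
The \emph{moduli space of tropical curves} is
\[
\Delta_{g,n}=\colim_G \sigma(G),
\]
where the colimit is over stable graphs of type $(g,n)$ and active maps.
\end{definition}

We use the following basic facts from \cite{CGP1,CGP2}.
The points of $\Delta_{g,n}$ are the isomorphism classes of pairs $(G,\ell)$ with $\ell\in\sigma^\circ(G)$.
Barycentric subdivision makes $\Delta_{g,n}$ a finite CW complex, in which the image of each $\sigma(G)$ is a subcomplex.

\emph{For the rest of the paper, the genus $g$ in $\Delta_{g,n}$ is at least three.}

\begin{definition}[Layers]
The \emph{layer} of a stable graph $G$ is the based space
\[
L(G)=\bigl(\sigma^\circ(G)/\Aut(G)\bigr)^+ .
\]
\end{definition}

\section{Factorization through the trunk}\label{section trunk}

In this section we show that only the layers of simple graphs contribute to the homology of $\Delta_{g,n}$ (Theorem~\ref{theorem filtration}).

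\subsection{Peripheral edges}

\begin{definition}
A \emph{stem} is a bridge, one side of which has genus one and contains no legs.
An edge is \emph{peripheral} if it is a loop or a stem.
The \emph{trunk} of $G$ is the graph $G_S$, where $S$ is the set of edges that are not peripheral.
\end{definition}

The small side of a stem has type $(1,1)$, so it is a single vertex carrying either weight one or a loop.
Since $g\geq 3$, only one side of a stem is of this kind.

\begin{lemma}\label{lemma peripheral}
Let $S\subseteq E(G)$ and $e\in S$.
If $e$ is peripheral in $G$, then it is peripheral in $G_S$.
The converse holds if every edge outside $S$ is peripheral.
\end{lemma}
\begin{proof}
Passing to $G_S$ does not change whether $e$ is a bridge, nor the genus and legs on its two sides.
A loop remains a loop.
Suppose that $e$ is a loop in $G_S$ but not in $G$.
Then $e$ lies on a cycle of $G$ whose other edges are outside $S$, and these edges are neither loops nor bridges.
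\end{proof}

In particular, a trunk has no peripheral edges.
We now describe all graphs with a given trunk, working one vertex at a time.

\begin{construction}
Let $T$ be a stable graph of type $(g,n)$ with no peripheral edges.
Form $\widehat T$ by setting the weight of each vertex $v$ to zero and attaching $w(v)$ new edges to $v$, each of which leads to a new vertex of weight zero carrying a loop.
\end{construction}

\begin{lemma}\label{lemma trunk}
The graph $\widehat T$ is stable.
The graphs with trunk $T$ are exactly the graphs $\widehat T_S$ with $E(T)\subseteq S$.
\end{lemma}
\begin{proof}
A vertex $v$ of $T$ has valence $w(v)+\val(v)$ in $\widehat T$.
This is less than three only if $(w(v),\val(v))$ is $(2,0)$ or $(1,1)$.
In these cases either $g\leq 2$ or $v$ is the end of a stem, and both are excluded.

The new edges of $\widehat T_S$ are peripheral, and the old ones are not, by Lemma~\ref{lemma peripheral}.
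So $\widehat T_S$ has trunk $T$.
Conversely, let $G=T\{H_v\}$ have trunk $T$.
Every edge of $H_v$ is a loop or a stem of $G$.
Thus $H_v$ consists of one central vertex, possibly with weight, to which loops and stems are attached.
Such a graph is obtained from the corresponding piece of $\widehat T$ by contracting some stems and loops.
\end{proof}

\subsection{The filtration}

\begin{lemma}\label{lemma half line}
Let a finite group $K$ act on a locally compact Hausdorff space $Y$, and on $[0,\infty)^b$ by permuting coordinates, where $b\geq 1$.
Then $\bigl((Y\times[0,\infty)^b)/K\bigr)^+$ is contractible.
\end{lemma}
\begin{proof}
Translation by $(t,\dots,t)$ for $t\in[0,\infty]$ is a contraction.
\end{proof}

\begin{theorem}\label{theorem filtration}
Let $F_r\subseteq\Delta_{g,n}$ be the set of curves whose trunk has at most $r$ edges.
Then each $F_r$ is a subcomplex, $F_0$ is contractible, and for $r\geq 1$
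\[
H_*(F_r,F_{r-1})\cong\bigoplus_G \rH_*(L(G)),
\]
where $G$ ranges over the isomorphism classes of simple graphs of type $(g,n)$ with $r$ edges.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma peripheral}, contracting edges does not increase the number of edges in the trunk, and if this number stays the same then so does the trunk.
Hence $F_r$ is a subcomplex, and $F_r\setminus F_{r-1}$ is the topological disjoint union of the sets $U_T$ of curves with trunk $T$, where $T$ has $r$ edges.

Let $C_T\subseteq\sigma(\widehat T)$ be the set of functions that are positive on $E(T)$.
It maps onto $U_T$ by Lemma~\ref{lemma trunk}.
This map is proper, since $C_T$ is the preimage of $F_r\setminus F_{r-1}$ in the compact space $\sigma(\widehat T)$.
A point of $C_T$ consists of lengths on $E(T)$ together with, for each vertex $v$, a list of $w(v)$ pairs (stem length, loop length).
An isomorphism between the resulting curves induces an automorphism of $T$ and matches these lists up to order.
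It follows that $U_T\cong C_T/\Aut(\widehat T)$.

If $r=0$, then $T$ is a single vertex and $C_T$ is a simplex.
The straight-line contraction to its barycenter is equivariant, so $F_0$ is contractible.

Now let $r\geq 1$, so that $H_*(F_r,F_{r-1})=\bigoplus_T\rH_*(U_T^+)$.
Rescaling so that the edges of $T$ have total length one gives an equivariant homeomorphism
\[
C_T\cong\sigma^\circ(T)\times[0,\infty)^{2w},\qquad w=\sum_v w(v).
\]
If $w>0$, then $U_T^+$ is contractible by Lemma~\ref{lemma half line}.
If $w=0$, then $U_T^+=L(T)$.

Suppose finally that $w=0$ and that $T$ has parallel edges.
Let $R\subseteq\Aut(T)$ be the normal subgroup that permutes the edges within each parallel class.
A point of $\sigma^\circ(T)/R$ is determined by the smallest length in each class and the successive differences of the lengths within each class.
After rescaling so that the smallest lengths sum to one, this identifies $\sigma^\circ(T)/R$ with the product of an open simplex and $[0,\infty)^b$ for some $b\geq 1$, and $\Aut(T)/R$ acts by permuting coordinates.
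So $L(T)$ is contractible by Lemma~\ref{lemma half line}.

The remaining trunks are exactly the simple graphs.
\end{proof}

The spectral sequence of this filtration gives the following.

\begin{corollary}\label{corollary layers}
Let $p$ be a prime, and let $G$ range over the simple graphs of type $(g,n)$.
\begin{enumerate}
\item If $\rH_j(\Delta_{g,n})_{(p)}\neq 0$, then $\rH_j(L(G))_{(p)}\neq 0$ for some $G$.
\item Suppose that all those $G$ with $\rH_i(L(G))_{(p)}\neq 0$ for some $i\leq j+1$ have the same number of edges.
Then $\rH_j(\Delta_{g,n})_{(p)}\cong\bigoplus_G\rH_j(L(G))_{(p)}$. \qed
\end{enumerate}
\end{corollary}

\begin{example}
The only simple graph of type $(3,0)$ is the complete graph $K_4$.
Thus $\Delta_3$ has the homology of $L(K_4)$, as in \cite{AlCP}.
\end{example}

\section{Quotients of simplices}\label{section quotients}

We now study a single layer.
For a finite set $E$, let $\rho_E$ be the space of real functions on $E$ with sum zero.
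For a real representation $\rho$ of a finite group, write $S^\rho$ for its one-point compactification and $S(\rho)$ for its unit sphere.
Then $L(G)\cong S^{\rho_{E(G)}}/\Aut(G)$.

\subsection{Counting orbits}

\begin{lemma}\label{lemma orbits}
Let a finite group $Q$ act on a nonempty finite set $E$ with $o$ orbits.
Then $\rH_j(S^{\rho_E}/Q)=0$ in each of the following cases:
\begin{enumerate}
\item $j<o-1$;
\item $j\leq o$ and the action is nontrivial;
\item $j\leq 2$, $o=1$, $|E|\geq 4$, and no element of $Q$ acts on $E$ as a single cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho_E=\mathbb{R}^{o-1}\oplus\rho'$, where the first summand is the fixed subspace.
Then $S^{\rho_E}/Q$ is the $(o-1)$-fold suspension of $S^{\rho'}/Q$, which proves (1).

If the action is nontrivial, then $\rho'\neq 0$ and $S^{\rho'}/Q$ is the unreduced suspension of $S(\rho')/Q$.
This last space is connected, because either $S(\rho')$ is connected or it consists of two points exchanged by $Q$.
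This proves (2).

In case (3), the sphere $S(\rho')=S(\rho_E)$ is simply connected, and every element of $Q$ has a fixed point on it.
Armstrong's theorem \cite{Armstrong} says that the quotient of a simply connected finite complex by a finite group generated by elements with fixed points is simply connected.
So $\rH_j(S(\rho_E)/Q)=0$ for $j\leq 1$.
\end{proof}

\begin{lemma}\label{lemma transfer}
Let $\rho$ be a representation of a finite group $A$, and let $P$ be a Sylow $p$-subgroup.
\begin{enumerate}
\item $\rH_j(S^\rho/A)_{(p)}$ is a direct summand of $\rH_j(S^\rho/P)_{(p)}$.
\item If $\rH_j(S^\rho/Q)_{(p)}=0$ for every proper subgroup $Q$ of $P$, then this summand is the subgroup of invariants of the normalizer $N_A(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $S^\rho$ the structure of an $A$-CW complex, and let $C$ be its reduced cellular chain complex, localized at $p$.
For a subgroup $B\leq A$, the coinvariants $C_B$ form the chain complex of $S^\rho/B$.
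Let $\pi\colon C_P\to C_A$ be the projection, and define
\[
\tr\colon C_A\to C_P,\qquad \tr[c]=\sum_{Pa\in P\backslash A}[ac].
\]
The composite $\pi\circ\tr$ is multiplication by the unit $[A:P]$.
This proves (1), and the summand is the image of $\tr\circ\pi$ on homology.

Grouping the cosets into double cosets $PaP$ writes $\tr\circ\pi$ as a sum of chain maps, where the map indexed by $a$ factors through $C_{P\cap a^{-1}Pa}$.
Under the hypothesis of (2), only the terms with $a\in N_A(P)$ are nonzero on $H_j$.
So $\tr\circ\pi$ acts on $H_j$ as the norm of the group $N_A(P)/P$.
The order of this group is prime to $p$, so the image of the norm is the subgroup of invariants.
\end{proof}

\begin{proposition}\label{proposition few orbits}
Let $G$ be a simple graph of genus $g\geq 3$, and let $Q$ be a Sylow $p$-subgroup of $\Aut(G)$.
If $j\leq g+1$ and $\rH_j(L(G))_{(p)}\neq 0$, then $Q$ acts nontrivially on $E(G)$ and has at most $j-1$ orbits there.
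\end{proposition}
\begin{proof}
By Lemma~\ref{lemma transfer}, the space $S^{\rho_{E(G)}}/Q$ has nonzero reduced homology in degree $j$.
A simple graph of genus at least three has at least four vertices, so $|E(G)|\geq g+3$.
If $Q$ acted trivially, this space would be a sphere of dimension at least $g+2$.
The bound on the number of orbits now follows from Lemma~\ref{lemma orbits}(2).
\end{proof}

\subsection{The regular representation of a $p$-group}

The next calculation is the source of the classes in Theorem~\ref{thm B}.

\begin{definition}
Let $P$ be a finite $p$-group whose Frattini quotient $\overline P=P/\Phi$ is isomorphic to $(\Z/p)^2$.
Define
\[
M(P)=\ker\Bigl(\bigoplus_K K\longrightarrow\overline P\Bigr),
\]
where $K$ ranges over the $p+1$ subgroups of order $p$ in $\overline P$, and the map is the sum of the inclusions.
This is an $\Aut(P)$-module whose underlying group is $(\Z/p)^{p-1}$.
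\end{definition}

\begin{proposition}\label{proposition regular}
Let $p\geq 5$, and let such a group $P$ act on itself by left translation.
There is an $\Aut(P)$-equivariant isomorphism $\rH_3(S^{\rho_P}/P)\cong M(P)$.
\end{proposition}
\begin{proof}
The left side is $H_2(S(\rho_P)/P)$.
We first reduce to the group $\overline P$.
Write $\rho_P=\tau\oplus\tau'$, where $\tau\cong\rho_{\overline P}$ is the subspace fixed by $\Phi$.
There is an equivariant homeomorphism
\[
S(\rho_P)/S(\tau)\cong S^\tau\wedge S(\tau')_+ .
\]
Every isotropy group $Q$ in $S(\tau')$ is a proper subgroup of $P$.
The orbit space of the right side is therefore built from suspensions of spaces $S^\tau/Q$ with $Q\neq P$.
For such $Q$ the subgroup $Q\Phi$ is also proper, so $Q$ has at least $p$ orbits on $\overline P$.
By Lemma~\ref{lemma orbits}(1), the reduced homology of $S^\tau/Q$ vanishes below degree $p-1\geq 4$.
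It follows that, with $Z=S(\tau)$,
\[
H_2(S(\rho_P)/P)\cong H_2(Z/\overline P).
\]

For each subgroup $K$ of order $p$, the fixed set $Z^K$ is a sphere of dimension $p-2\geq 3$ on which $\overline P/K$ acts freely.
These spheres are disjoint, and $\overline P$ acts freely on the complement of their union.
Hence $Z/\overline P$ is the homotopy pushout of
\[
Z_{h\overline P}\longleftarrow\coprod_K (Z^K)_{h\overline P}\longrightarrow\coprod_K Z^K/\overline P ,
\]
where the subscript denotes homotopy orbits.
In degrees at most two, the homotopy orbit spaces here have the homology of the group $\overline P$, and $Z^K/\overline P$ has the homology of the group $\overline P/K$.
Since $H_2(\overline P/K)=0$, the Mayer--Vietoris sequence reads
\[
\bigoplus_K H_2(\overline P)\to H_2(\overline P)\to H_2(Z/\overline P)\to\bigoplus_K\overline P\to\overline P\oplus\bigoplus_K\overline P/K .
\]
The first map is onto, and the kernel of the last map is $M(P)$.
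Every step is natural for automorphisms of $P$.
\end{proof}

\section{Lower bounds on connectivity}\label{section lower bounds}

We prove Theorem~\ref{thm A}, and then find an arithmetic condition on $g$ that is necessary for homology in low degrees.
Since $\Delta_{g,n}$ is simply connected \cite{AlCP} and has finitely generated homology, it is $k$-connected exactly when $\rH_j(\Delta_{g,n})_{(p)}=0$ for all $j\leq k$ and all primes $p$.

\subsection{The second homotopy group}

\begin{lemma}\label{lemma no cycle}
Let $G$ be a simple graph of genus at least two.
No automorphism of prime power order acts on $E(G)$ as a single cycle.
\end{lemma}
\begin{proof}
Suppose that a cyclic $p$-group $C$ acts transitively on $E(G)$, and let $e$ be an edge with ends $u$ and $v$.
The subgroups of $C$ are totally ordered, so we may assume $C_u\subseteq C_v$.
Then $C_u$ fixes both ends of $e$, and it fixes $e$ because $G$ is simple.
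Thus $|E(G)|\leq[C:C_u]\leq|V(G)|$, contrary to \eqref{eq genus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
Suppose that $\rH_j(\Delta_{g,n})_{(p)}\neq 0$ for some $j\leq 2$.
By Corollary~\ref{corollary layers}, there is a simple graph $G$ with $\rH_j(L(G))_{(p)}\neq 0$.
By Proposition~\ref{proposition few orbits}, a Sylow $p$-subgroup $Q$ of $\Aut(G)$ is transitive on $E(G)$.
Lemma~\ref{lemma no cycle} and Lemma~\ref{lemma orbits}(3) give $\rH_j(S^{\rho_{E(G)}}/Q)=0$.
This contradicts Lemma~\ref{lemma transfer}(1).
\end{proof}

\subsection{Factorization through an orbit}

\begin{lemma}\label{lemma hurwitz}
Let $G$ be a stable graph of type $(g,n)$ with $g\geq 3$.
Let $Q$ be a $p$-group of automorphisms of $G$, and let $O\subseteq E(G)$ be an orbit.
\begin{enumerate}
\item We have $|O|\leq 3(g-1)$.
\item If $n=0$ and $p$ is odd, then $|O|(1-2/p)\leq g-1$.
If equality holds, then $O=E(G)$ and every vertex has weight zero and valence $p$.
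\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=G_O\{H_v\}$ as in Construction~\ref{construction active}.
We apply \eqref{eq genus} to $G_O$, in which $\sum_v d(v)=2|O|$ and every $d(v)$ is positive.

For (1), we may assume $|O|\geq 3$.
A vertex of $G_O$ with a leg is fixed by $Q$, so it meets every edge and has $d(v)\geq 3$.
A vertex with no leg has $d(v)\geq 3$ or $w(v)\geq 1$, by stability.
In all cases $w(v)-1+d(v)/2\geq d(v)/6$, and summing gives (1).

For (2), note that a group of odd order reverses no edge, so the half-edges of $G_O$ form two $Q$-orbits.
Thus $Q_v$ has at most two orbits on the half-edges at $v$, and their sizes are powers of $p$.
So either $d(v)\geq p$, or else $d(v)\leq 2$ and $w(v)\geq 1$.
In both cases
\[
w(v)-1+\frac{d(v)}{2}\geq d(v)\Bigl(\frac12-\frac1p\Bigr),
\]
with equality only if $w(v)=0$ and $d(v)=p$.
Summing gives the inequality.

Suppose that equality holds.
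Then each $H_v$ is a stable tree with $p$ legs, and $Q_v$ permutes these legs transitively.
This tree has at most $p-3$ edges, so the $p$-group $Q_v$ fixes each of them, along with its ends.
Any such edge would divide the legs into two nonempty invariant sets.
So no $H_v$ has an edge, and $G=G_O$.
\end{proof}

\begin{theorem}\label{theorem arithmetic}
Suppose that $j\leq g+1$ and $\rH_j(\Delta_{g,n})_{(p)}\neq 0$.
Then $g-1$ is a sum of at most $2j-1$ terms of the form $\pm p^a$, each with $1\leq p^a\leq 6g$.
\end{theorem}
\begin{proof}
By Corollary~\ref{corollary layers} and Proposition~\ref{proposition few orbits}, some $p$-group acts on a simple graph $G$ of type $(g,n)$ with at most $j-1$ orbits of edges.
Since $G$ is connected, there are at most $j$ orbits of vertices.
An orbit of edges has size at most $3g$ by Lemma~\ref{lemma hurwitz}, so an orbit of vertices has size at most $6g$.
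All of these sizes are powers of $p$, and $g-1=|E(G)|-|V(G)|$.
\end{proof}

\section{Highly symmetric graphs}\label{section symmetric}

We now turn to nonvanishing.
In the genera considered below, the graphs with few orbits can be listed, and they all have the same number of edges.
Their contributions therefore cannot cancel.
Throughout this section, $n=0$ and $p\geq 5$ is a prime.

\subsection{Edge-transitive graphs and the third homotopy group}

\begin{definition}[Frames]
Let $k\geq 2$.
A \emph{frame} of order $p^k$ is a group $P$ of that order, together with an unordered pair $\{X,Y\}$ of subgroups of order $p$ that generate $P$.
We write $W(P)$ for the group of automorphisms of $P$ that preserve this pair, and call the frame \emph{rigid} if $W(P)$ is trivial.

The \emph{coset graph} $G(P)$ has edge set $P$ and vertex set $P/X\amalg P/Y$, where the edge $h$ joins $hX$ to $hY$.
\end{definition}

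The coset graph is connected and $p$-valent, and it is simple because $X\cap Y=1$.
Its genus is
\[
g_k=p^k-2p^{k-1}+1 .
\]
The group $P$ of a frame has two generators and is not cyclic, so $M(P)$ is defined.

\begin{lemma}\label{lemma coset}
The assignment $P\mapsto G(P)$ is a bijection from isomorphism classes of frames of order $p^k$ to isomorphism classes of simple $p$-valent graphs with $p^k$ edges that admit an edge-transitive $p$-group of automorphisms.
Moreover, $P$ is a Sylow $p$-subgroup of $\Aut(G(P))$, and its normalizer is $P\rtimes W(P)$.
\end{lemma}
\begin{proof}
Let $Q$ be a $p$-group of automorphisms of a simple $p$-valent graph $G$.
An element of $Q$ that fixes an edge fixes both of its ends.
It then fixes all $p$ edges at each end, since a permutation of $p$ letters of $p$-power order with a fixed point is trivial.
As $G$ is connected, the element is the identity.
So $Q$ acts freely on edges, and an edge-transitive $Q$ is a Sylow subgroup.

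Suppose that $Q$ is edge-transitive, and orient the edges invariantly.
If $Q$ were transitive on vertices, then the valence would be even.
So there are two orbits of vertices, and every edge joins them.
The stabilizers $X$ and $Y$ of the ends of an edge have order $p$, and $G$ is the coset graph of $(Q,\{X,Y\})$.
These subgroups generate $Q$ because $G$ is connected.
This proves surjectivity.

An isomorphism $G(P)\cong G(P')$ can be adjusted, by Sylow's theorem, so that it conjugates $P$ to $P'$.
It can then be adjusted so that it preserves the edge $1$, and it now induces an isomorphism of frames.
This proves injectivity.

Finally, the normalizer of $P$ is the semidirect product of $P$ with the subgroup of the normalizer that fixes the edge $1$.
An element of this subgroup acts on the edge set $P$ by an element of $W(P)$, and is determined by this action.
Every element of $W(P)$ arises in this way.
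\end{proof}

\begin{theorem}\label{theorem formula}
For every $k\geq 2$ there is an isomorphism
\[
\pi_3(\Delta_{g_k})_{(p)}\cong\bigoplus_P M(P)^{W(P)},
\]
where the sum is over the isomorphism classes of frames of order $p^k$.
In particular, each rigid frame contributes a summand $(\Z/p)^{p-1}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm A} and the Hurewicz theorem, we may compute $H_3$ instead.
Let $G$ be a simple graph of genus $g_k$ with $\rH_j(L(G))_{(p)}\neq 0$ for some $j\leq 4$.
By Proposition~\ref{proposition few orbits}, a Sylow $p$-subgroup of $\Aut(G)$ has at most three orbits of edges.
Since
\[
|E(G)|>g_k-1=(p-2)p^{k-1}\geq 3p^{k-1},
\]
one orbit $O$ has more than $p^{k-1}$ elements, and hence at least $p^k$.
Then $|O|(1-2/p)\geq g_k-1$, so we are in the case of equality in Lemma~\ref{lemma hurwitz}(2).
Thus $G$ is $p$-valent, and its edges form a single orbit of size $p^k$.
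By Lemma~\ref{lemma coset}, it is the coset graph of a unique frame.

All of these graphs have $p^k$ edges, so Corollary~\ref{corollary layers}(2) gives
\[
H_3(\Delta_{g_k})_{(p)}\cong\bigoplus_P\rH_3(L(G(P)))_{(p)} .
\]
A proper subgroup $Q$ of $P$ has at least $p\geq 5$ orbits of edges, so $\rH_3(S^{\rho_P}/Q)=0$ by Lemma~\ref{lemma orbits}(1).
By Lemma~\ref{lemma transfer}(2) and Lemma~\ref{lemma coset}, the summand indexed by $P$ is the group of $W(P)$-invariants in $\rH_3(S^{\rho_P}/P)_{(p)}$.
This is $M(P)^{W(P)}$ by Proposition~\ref{proposition regular}.
\end{proof}

\begin{example}
The frame $(\Z/p)^2$ has coset graph $K_{p,p}$.
Inversion belongs to $W(P)$ and acts on $M(P)$ by $-1$, so this frame contributes nothing.
To obtain a nonzero class, we need frames with less symmetry.
\end{example}

\subsection{Rigid frames}

\begin{lemma}\label{lemma rigid}
There is a rigid frame of order $p^6$.
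\end{lemma}
\begin{proof}
Let $R=\F_p[s]/(s^5)$.
Since $p\geq 5$, the truncated exponential is an isomorphism from the additive group $sR$ to the multiplicative group $1+sR$.
Put $u=\exp(s)$ and $v=\exp(s^2+s^3)$, and let $P$ be the group generated by the affine transformations
\[
x(z)=uz,\qquad y(z)=vz+1
\]
of $R$.
The element $x$ has order $p$.
So does $y$, because $1+v+\dots+v^{p-1}=(v-1)^{p-1}=0$.
The commutator $xy(yx)^{-1}$ is translation by $u-1$.
Since $u$ generates the ring $R$, the commutator subgroup $[P,P]$ is the group of translations by $sR$, which has order $p^4$.
The quotient $P/[P,P]$ has two generators of order $p$ and maps onto $\langle u,v\rangle\cong(\Z/p)^2$.
Thus $(P,\{\langle x\rangle,\langle y\rangle\})$ is a frame of order $p^6$.

For $h\in P$, let $\lambda(h)$ be the logarithm of the unipotent operator given by conjugation by $h$ on $[P,P]\cong sR$.
Then $\lambda(x)=s$ and $\lambda(y)=s^2+s^3$.
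As operators on $sR$, the elements $s^2$ and $s^3$ are linearly independent, and $s^4=0$.
An automorphism $\varphi$ of $P$ conjugates $\lambda(h)$ to $\lambda(\varphi h)$, so
\[
\lambda(\varphi x)^3\neq 0
\qquad\text{and}\qquad
\lambda(\varphi y)=\lambda(\varphi x)^2+\lambda(\varphi x)^3 .
\]
Let $\varphi\in W(P)$.
The first condition shows that $\varphi x$ is not a power of $y$.
So $\varphi x=x^a$ and $\varphi y=y^b$ for some $a,b\in\F_p^\times$.
The second condition gives $b=a^2=a^3$, and therefore $a=b=1$.
\end{proof}

Taking $p=5$ gives the example $g_6=9376$ from the introduction.
Larger rigid frames come from covers of the coset graph.

\begin{construction}\label{construction covers}
Let $(P,\{X,Y\})$ be a frame of order $p^k$, and let $N$ be the kernel of the map $X*Y\to P$ from the free product.
The group $N$ acts freely on the Bass--Serre tree of $X*Y$, with quotient $G(P)$ \cite{Serre}.
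So there is an isomorphism of $P$-modules
\[
A:=N/N^p[N,N]\cong H_1(G(P);\F_p).
\]
This is a submodule of dimension $g_k$ in the module $\F_p[P]$ of $1$-chains.
For a submodule $B\subseteq A$, let $P_B$ be the quotient of $X*Y$ by the preimage of $B$ in $N$.
It is an extension of $P$ by $A/B$, and the images of $X$ and $Y$ make it a frame.
\end{construction}

\begin{lemma}\label{lemma covers}
Let $P$ be a rigid frame of order $p^k$.
The frames $P_B$ with $\dim B\leq p^{k-1}$ are rigid and pairwise nonisomorphic.
\end{lemma}
\begin{proof}
We claim that $A/B$ is the only abelian subgroup of index $p^k$ in $P_B$.
Suppose that $A'$ is another, and choose an element of $A'$ whose image $h\in P$ is nontrivial.
This element centralizes $A'\cap(A/B)$, which has codimension at most $k$ in $A/B$.
So the operator $h-1$ has rank at most $k$ on $A/B$, and rank at most $k+\dim B\leq 2p^{k-1}$ on $A$.
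On the other hand, the subspace of $\F_p[P]$ fixed by $h$ has dimension at most $p^{k-1}$.
So the rank of $h-1$ on $A$ is at least $g_k-p^{k-1}>2p^{k-1}$.
This contradiction proves the claim.

An isomorphism of frames $P_B\to P_{B'}$ therefore induces an automorphism of the frame $P$, which is the identity.
Since $X\cup Y$ maps injectively to $P$, the isomorphism is the identity on $X$ and on $Y$.
Hence $B=B'$ and the isomorphism is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}]
Start with the frame of Lemma~\ref{lemma rigid} and apply Lemma~\ref{lemma covers} repeatedly with $B=0$.
We obtain rigid frames $P$ of arbitrarily large order $p^k$, each of which is an extension of a group $\Pi$ of order $p^m$ by an elementary abelian group $D$ of rank $g_m$.
Here $k=m+g_m$, so $g_m\leq k$ and $p^m\leq 2k$.

We show that every finite $\F_p[P]$-module has a filtration by submodules with at most $2pk^2$ successive quotients, on each of which $P$ acts trivially.
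Filtering by the powers of the augmentation ideal of $\F_p[D]$ gives at most $g_m(p-1)+1\leq pk$ quotients, each of which is a $\Pi$-module.
Each of these is filtered in at most $p^m\leq 2k$ steps by the powers of the augmentation ideal of $\F_p[\Pi]$.

Now let $A$ be the module of Construction~\ref{construction covers} for $P$.
Since $P$ is a $p$-group, $A$ has a submodule of dimension $p^{k-1}$.
By the previous paragraph, this submodule has a subquotient with trivial action and of dimension
\[
r\geq \frac{p^{k-2}}{2k^2}.
\]
The subspaces of dimension $\lfloor r/2\rfloor$ in this subquotient give at least $p^{\lfloor r^2/4\rfloor}$ submodules $B\subseteq A$, all of the same dimension, which is at most $p^{k-1}$.

By Lemma~\ref{lemma covers}, the frames $P_B$ are rigid and pairwise nonisomorphic.
They have a common order $p^l$, with $k\leq l\leq k+g_k\leq 2p^k$.
By Theorem~\ref{theorem formula}, the group $\pi_3(\Delta_{g_l})$ contains an elementary abelian $p$-group of rank at least $p^{\lfloor r^2/4\rfloor}$.
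We have $g_l<p^{2p^k}$, while $r^2/p^k$ tends to infinity with $k$.
So this rank exceeds $g_l^{\,c}$ once $k$ is large.
\end{proof}

\subsection{Wheels}

The \emph{wheel} $\mathsf{W}_p$ is the cone on a cycle of length $p$.
It is a simple graph of genus $p$, and its automorphism group is dihedral of order $2p$.

\begin{lemma}\label{lemma wheel}
Let $G$ be a simple graph of type $(p,0)$.
Suppose that a $p$-group $Q$ of automorphisms acts nontrivially on $E(G)$, with at most $p$ orbits.
Then $G\cong\mathsf{W}_p$.
\end{lemma}
\begin{proof}
The graph has fewer than $p^2$ edges, and an element of $Q$ that fixes an edge fixes its ends.
So every orbit of edges, half-edges or vertices has size $1$ or $p$.
Let $e_0$ and $v_0$ be the numbers of fixed edges and vertices, and let $e_1$ and $v_1$ be the numbers of orbits of size $p$.
Then
\[
p(e_1-v_1)+(e_0-v_0)=p-1 .
\]
We have $e_1\geq 1$, and $v_1\geq 1$ because $G$ is simple.
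There are at most $p$ orbits of edges and at most $p+1$ orbits of vertices, so $e_0\leq p-1$ and $v_0\leq p$.
Also $v_0\geq 1$ if $e_0\geq 1$.
Thus $-p\leq e_0-v_0\leq p-2$, which forces
\[
e_0-v_0=-1,\qquad e_1=v_1+1 .
\]

There are $2e_1$ orbits of half-edges of size $p$.
Let $t$ be the number of these that are attached to fixed vertices.
Since $G$ is connected and has both fixed and moving vertices, $t\geq 1$.
Each of the other $2e_1-t$ orbits supplies one half-edge to every vertex in one moving orbit, and moving vertices have no other half-edges.
Stability gives $2e_1-t\geq 3v_1$, that is, $v_1+t\leq 2$.
Hence $v_1=t=1$ and $e_1=2$.

One moving orbit of edges therefore joins a fixed vertex, the hub, to each of the $p$ moving vertices.
The other forms a $2$-regular graph on these $p$ vertices, whose components are permuted transitively.
As $p$ is prime, it is a single cycle.
So the moving edges form a wheel, which meets the fixed subgraph only in the hub.
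The fixed subgraph is then connected and has Euler characteristic $v_0-e_0=1$, so it is a tree.
A leaf of this tree other than the hub would be an unstable vertex of $G$.
Thus the tree consists of the hub alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm C}]
By Proposition~\ref{proposition few orbits} and Lemma~\ref{lemma wheel}, the wheel is the only simple graph of genus $p$ whose layer can have nonzero reduced $p$-local homology in degrees at most $p+1$.
So Corollary~\ref{corollary layers}(2) gives
\[
\rH_j(\Delta_p)_{(p)}\cong\rH_j(L(\mathsf{W}_p))_{(p)}\qquad\text{for } j\leq p.
\]

Let $C\cong\Z/p$ be the group of rotations, and let $\rho=\rho_{E(\mathsf{W}_p)}$.
The rim and the spokes are the two orbits of edges.
Thus $\rho=\mathbb{R}\oplus\rho'$, where the dihedral group acts trivially on $\mathbb{R}$, and $C$ acts freely on the sphere $S(\rho')$ of dimension $2p-3$.
So $S^\rho/C$ is the double suspension of a lens space, and
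\[
\rH_j(S^\rho/C)\cong\rH_{j-2}(C)\qquad\text{for } j\leq p.
\]
A reflection acts on the right side through inversion in $C$, which is multiplication by $(-1)^i$ on $H_{2i-1}(C)\cong\Z/p$.
By Lemma~\ref{lemma transfer}(2), the group we want is the subgroup of invariants.
It is $\Z/p$ when $j=2i+1$ with $i$ positive and even, and it is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm D}]
Recall Chebyshev's theorem that the number $\pi(x)$ of primes up to $x$ lies between two positive constant multiples of $x/\log x$.
By Theorem~\ref{thm C}, the space $\Delta_p$ is not $5$-connected for any prime $p\geq 5$.
This gives the lower bound.

For the upper bound, suppose that $k\leq g\leq x$ and that some $\Delta_{g,n}$ is not $k$-connected.
By Theorem~\ref{theorem arithmetic}, there is a prime $p$ such that $g-1$ is a sum of at most $2k$ terms $\pm p^a$ with $p^a\leq 6x$.
Each prime $p\leq\sqrt{6x}$ accounts for at most $(2\log_2(6x)+3)^{2k}$ values of $g$, so together these primes account for $O(\sqrt{x}\,(\log x)^{2k})$ values.
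If $p>\sqrt{6x}$, then $g-1=ap+b$ with $|a|,|b|\leq 2k$, and either $a=0$ or $p\leq 6x$.
This accounts for at most $(4k+1)^2\pi(6x)$ values.
The total is $O(x/\log x)$.
\end{proof}

\end{document}
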